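\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ov}[2]{\overline{#1}/\overline{#2}}
\newcommand{\oR}{\overline{R}}
\newcommand{\ol}{\overline{\ell}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\HS}{H}

\title[Betti numbers of $n+1$ powers of linear forms]
{A short proof of the Betti number formula for $n+1$ powers of general
linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dannetun computed the graded Betti numbers of an ideal generated by $n+1$
powers of general linear forms in $n$ variables, one of them a square, and
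of the Gorenstein ideal linked to it. We give a short proof of this theorem.
A single module over $k[x_n]$ is shown to be free by comparing two of its
fibres, and a mapping cone then gives the formulas for both ideals. Apart
from textbook facts, we use only the strong Lefschetz property of monomial
complete intersections.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $0$ and let $R=k[x_1,\dots,x_n]$, with
$n\ge 2$. An ideal generated by $n+1$ powers of general linear forms, one of
which is a square, becomes in suitable coordinates
$$
I=J+(\ell^{d_n}),\qquad J=(x_1^{d_1},\dots,x_{n-1}^{d_{n-1}},x_n^2),
\qquad \ell=x_1+\dots+x_n .
$$
It is linked to the Gorenstein ideal $G=J:(\ell^{d_n})$. The Betti numbers
of $R/I$ and $R/G$ depend on the parity of $t=\sum_{i=1}^n(d_i-1)$. For even
$t$ they can be read off from a Koszul complex and the Hilbert series. For
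odd $t$, Dannetun \cite[Theorem 3.8]{Dan} proved that each of them is a sum
of two Betti numbers of the corresponding algebra in $n-1$ variables, where
the first description applies.

The purpose of this paper is to give a simpler proof of that result, which
appears below as Theorem \ref{thm:main}. The proof rests on two short
lemmas, treats $I$ and $G$ together, and does not require the generators of
$I$ to be minimal.

\subsection{Background and motivation}

Resolutions of ideals generated by $n+1$ general forms were studied by
Migliore and Mir\'o-Roig \cite{MM}. The comparison with the Koszul complex,
which settles the case of even $t$, is due to Migliore, Mir\'o-Roig and
Nagel \cite{MMN} and to Pardue and Richert \cite{PR}; see
\cite[Section 2]{Dan} for the contributions of Diem and Fr\"oberg. For odd
$t$, the case where all generators are squares was solved by Diethorn et al.\
\cite{DGH}, whose method Dannetun extended to arbitrary $d_1,\dots,d_n$.

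We take two ideas from \cite{DGH} and \cite{Dan}. One is to deform the powers
into products of linear forms, and the other is to control the deformation
by counting its zeros. The products \eqref{eq:p} that we use are exactly
those of \cite{Dan}. Such deformations of monomial ideals go back to
Hartshorne \cite{Har}, see also \cite{GGR}, and degenerations of slices of a
cube also occur in the recent work \cite{LM}.

The simplification lies in the rest of the argument. In \cite{Dan} a
multiplicity is computed from the shape of the Hilbert function of a
complete intersection, the zeros are counted with a generating function, and
further arguments deal with $G$. Here the points of a grid are indexed by
monomials, so that the two numbers to be compared are visibly the same sum
(Lemma \ref{lem:free}). Everything needed about $G$ then follows from one
split exact sequence.

Both earlier papers also pass through infinite resolutions over $R/(x_n^2)$.
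They show that $x_n$ is an exact zero divisor on the two algebras, compare
Betti numbers over $R/(x_n^2)$ and $R/(x_n)$, and return to $R$ by splitting
a change of rings sequence, using the theory of liftable modules (for which
see \cite{ADS}). None of these steps is needed. All the Betti numbers can be
read directly from the finite resolutions of the deformed algebras
(Lemma \ref{lem:cone}).

\section{Preliminaries}

Standard facts on graded resolutions can be found in \cite{Pee}. For a
finitely generated graded module $M$ over a polynomial ring $S$ we write
$\HF_M$ for the Hilbert function, $\HS_M(T)$ for the Hilbert series, and
$\beta^S_{i,j}(M)=\dim_k\Tor^S_i(M,k)_j$. Row $j$ of the Betti table consists
of the numbers $\beta^S_{i,i+j}(M)$. For the Koszul complex on a list of
forms, $\beta_{i,j}$ means the number of $i$-element sublists whose degrees
add up to $j$.

Let $d_1,\dots,d_n$ be positive integers, let $J,I,G,t$ be as in the
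introduction, and abbreviate $d=d_n$. Put $\oR=k[x_1,\dots,x_{n-1}]$,
$\ol=x_1+\dots+x_{n-1}$ and
$$
\overline{J}=(x_1^{d_1},\dots,x_{n-1}^{d_{n-1}}),\qquad
\overline{I}=\overline{J}+(\ol^{d}),\qquad
\overline{G}=\overline{J}:(\ol^{d}).
$$
The algebra $A=\ov{R}{J}$ is Gorenstein with socle degree
$\tau=\sum_{i<n}(d_i-1)$. We set $h_j=\dim_k A_j$ for $j\in\mathbb{Z}$. The
strong Lefschetz property of $A$ is the following classical statement.

\begin{theorem}[Stanley \cite{Sta}, Watanabe \cite{Wat}]\label{thm:SLP}
For $c\ge 0$, multiplication by $\ol^c$ from $A_j$ to $A_{j+c}$ is injective
if $2j+c\le\tau$ and surjective if $2j+c\ge\tau$.
\end{theorem}

Assume from now on that $t=\tau+d-1$ is odd. Then
$$
\tau=2s+d\qquad\text{for an integer } s,
$$
and $\ol^d\colon A_j\to A_{j+d}$ is injective for $j\le s$ and surjective for
$j\ge s$. Since $\ov{R}{I}=A/\ol^dA$ and $(\ov{R}{G})(-d)\cong\ol^dA$, we get
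\begin{equation}\label{eq:HF}
\begin{aligned}
\HF_{\ov{R}{I}}(j)&=
\begin{cases}h_j-h_{j-d}& \text{if } j<s+d,\\ 0& \text{if } j\ge s+d,\end{cases}\\
\HF_{\ov{R}{G}}(j)&=
\begin{cases}h_j& \text{if } j\le s,\\ h_{j+d}& \text{if } j\ge s.\end{cases}
\end{aligned}
\end{equation}
Summing the first formula over $j$ gives
\begin{equation}\label{eq:length}
\dim_k\ov{R}{I}=h_s+h_{s+1}+\dots+h_{s+d-1}.
\end{equation}

If $s<0$, then $d\ge\tau+2$, so $I=J$ and $\overline{I}=\overline{J}$ are
complete intersections, while $G$ and $\overline{G}$ are unit ideals. In
particular $s\ge0$ whenever the $n+1$ given generators of $I$ are minimal.

The next proposition is known; see \cite{MMN}, \cite{PR} and
\cite[Theorem 2.7 and Proposition 2.10]{Dan}. It is used only for the last
sentence of Theorem \ref{thm:main}, and we prove it for completeness.

\begin{prop}\label{prop:known}
Let $t$ be odd and $s\ge 0$.
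\begin{enumerate}
\item In rows $j<s$, the Betti table of $\ov{R}{G}$ is that of the Koszul
complex on $x_1^{d_1},\dots,x_{n-1}^{d_{n-1}}$. The rows $j>s$ are given by
the symmetry $\beta_{i,j}=\beta_{n-1-i,\,n-1+2s-j}$.
\item In rows $j<s+d-1$, the Betti table of $\ov{R}{I}$ is that of the Koszul
complex on $x_1^{d_1},\dots,x_{n-1}^{d_{n-1}},\ol^d$. The rows $j>s+d-1$ are
zero.
\end{enumerate}
In both cases the one remaining row is determined by \eqref{eq:HF}.
\end{prop}

\begin{proof}
With $V=\oR_1$, the space $\Tor^{\oR}_i(M,k)_{i+j}$ is the homology of
$$
\textstyle\bigwedge^{i+1}V\otimes M_{j-1}\longrightarrow
\bigwedge^{i}V\otimes M_{j}\longrightarrow
\bigwedge^{i-1}V\otimes M_{j+1}.
$$
So row $j$ vanishes if $M_j=0$, and a homomorphism which is bijective in
degrees $\le c$ induces an isomorphism on $\Tor$ in rows $j<c$.

(1) Put $Q=\ov{R}{G}$. The projection $A\to Q$ is bijective in degrees
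$\le s$, and $A$ is minimally resolved by the Koszul complex. This gives the
rows $j<s$. The nonzero ideal $\ol^dA\cong Q(-d)$ of $A$ has socle $A_\tau$,
so $Q$ is Gorenstein with socle degree $\tau-d=2s$. This gives the symmetry.

(2) The rows $j>s+d-1$ vanish by \eqref{eq:HF}. Consider the exact sequence
$$
0\longrightarrow Q(-d)\longrightarrow A\longrightarrow\ov{R}{I}
\longrightarrow 0 .
$$
The composite $A(-d)\to Q(-d)\to A$ is multiplication by $\ol^d$, so it is
zero on $\Tor(-,k)$. Its first factor is an isomorphism on $\Tor$ in rows
$j<s+d$, so its second factor is zero on $\Tor$ in these rows. For $j<s+d-1$
the long exact sequence therefore yields
$$
\beta_{i,i+j}(\ov{R}{I})=\beta_{i,i+j}(A)+\beta_{i-1,i+j-d}(A),
$$
and the right side is the stated Koszul number.

Finally, $\sum_i(-1)^i\beta_{i,j}(M)$ is the coefficient of $T^j$ in
$(1-T)^{n-1}\HS_M(T)$, and each such sum has at most one term from any given
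row.
\end{proof}

\section{Resolutions of $R/I$ and $R/G$}

Write $z=x_n$ and identify $\oR$ with $R/(z)$. For each of $I$ and $G$ we
will find a module on which $z$ is regular, whose reduction modulo $z^2$ is
the algebra in $n$ variables, and whose reduction modulo $z$ is the algebra
in $n-1$ variables. The following standard observation shows that this is
enough.

\begin{lemma}\label{lem:cone}
If $z$ is regular on a finitely generated graded $R$-module $N$, then
$$
\beta^R_{i,j}(N/z^2N)=\beta^{\oR}_{i,j}(N/zN)+\beta^{\oR}_{i-1,j-2}(N/zN).
$$
\end{lemma}

\begin{proof}
Let $F_\bullet$ be the minimal free resolution of $N$ over $R$. As $z$ is
regular on $R$ and on $N$, the complex $F_\bullet/zF_\bullet$ is the minimal
free resolution of $N/zN$ over $\oR$. As $z^2$ is regular on $N$, the mapping
cone of $z^2\colon F_\bullet(-2)\to F_\bullet$ resolves $N/z^2N$ over $R$.
The cone is minimal, since all its entries have positive degree, and its
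$i$-th term is $F_i\oplus F_{i-1}(-2)$.
\end{proof}

For a linear form $y$ and an integer $c\ge1$ define, following \cite{Dan},
\begin{equation}\label{eq:p}
p_c(y)=\prod_{b=0}^{c-1}\bigl(y-(2b-c+1)z\bigr).
\end{equation}
The integers $2b-c+1$ add up to zero, so $p_c(y)\equiv y^c \pmod{z^2}$. Put
$$
B=R/\bigl(p_{d_1}(x_1),\dots,p_{d_{n-1}}(x_{n-1})\bigr),\qquad
f=p_d(\ell),\qquad C=B/fB .
$$
Since $p_{d_i}(x_i)\in k[z][x_i]$ is monic in $x_i$, the ring $B$ is a free
$k[z]$-module of finite rank. The congruence above gives
\begin{equation}\label{eq:fibres}
\begin{aligned}
B/z^2B&=R/J, &\qquad f&\mapsto\ell^d, &\qquad C/z^2C&=R/I,\\
B/zB&=A, & f&\mapsto\ol^d, & C/zC&=\ov{R}{I}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:free}
If $t$ is odd, then $C$ is a free $k[z]$-module.
\end{lemma}

\begin{proof}
Being finitely generated and graded over $k[z]$, the module $C$ is a direct
sum of shifted copies of $k[z]$ and of modules $k[z]/(z^e)$ with $e\ge1$. The
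number of summands is $\dim_k C/zC$, and the number of free summands is
$\dim_k C/(z-1)C$. By \eqref{eq:length} and \eqref{eq:fibres}, the first
number is $h_s+\dots+h_{s+d-1}$. We show that the second is the same.

Let $\Gamma=\{a\in\mathbb{Z}^{n-1}\mid 0\le a_i<d_i\}$ be the set of exponent
vectors of the monomial basis of $A$, and write $|a|=\sum_i a_i$. By the
Chinese remainder theorem, $B/(z-1)B$ is the ring of all functions
$\Gamma\to k$, where $x_i$ is the function $a\mapsto 2a_i-d_i+1$. Hence
$\dim_k C/(z-1)C$ is the number of zeros of $f$ on $\Gamma$. As $z=1$ and
$\tau=2s+d$, we have
$$
\ell(a)=2|a|-\tau+1=2(|a|-s)-d+1,
$$
and so
$$
f(a)=\prod_{b=0}^{d-1}2\,(|a|-s-b).
$$
The zeros of $f$ are thus the exponent vectors of the basis monomials of
degrees $s,\dots,s+d-1$, and there are $h_s+\dots+h_{s+d-1}$ of them.
\end{proof}

The main theorem now follows.

\begin{theorem}[Dannetun]\label{thm:main}
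Let $d_1,\dots,d_n$ be positive integers such that $t=\sum_{i=1}^n(d_i-1)$ is
odd. Then, for all $i$ and $j$,
\begin{align*}
\beta^R_{i,j}(R/I)&=\beta^{\oR}_{i,j}(\ov{R}{I})
   +\beta^{\oR}_{i-1,j-2}(\ov{R}{I}),\\
\beta^R_{i,j}(R/G)&=\beta^{\oR}_{i,j}(\ov{R}{G})
   +\beta^{\oR}_{i-1,j-2}(\ov{R}{G}).
\end{align*}
If $s\ge0$, in particular if $I$ is minimally generated by
$x_1^{d_1},\dots,x_{n-1}^{d_{n-1}},x_n^2,\ell^{d_n}$, then the numbers on the
right are determined by Proposition \ref{prop:known}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:free}, $z$ is regular on $C$. The first formula is
Lemma \ref{lem:cone} for $N=C$, together with \eqref{eq:fibres}.

For the second take $N=(fB)(d)$, on which $z$ is regular because
$fB\subseteq B$. Since $C$ is free, the exact sequence of $R$-modules
$$
0\longrightarrow fB\longrightarrow B\longrightarrow C\longrightarrow0
$$
splits over $k[z]$, so it stays exact modulo $z^e$ for every $e\ge1$. Thus
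$fB/z^efB$ maps isomorphically onto the ideal of $B/z^eB$ generated by $f$.
For $e=2$ and $e=1$ this gives, by \eqref{eq:fibres},
$$
N/z^2N\cong\bigl(\ell^d(R/J)\bigr)(d)\cong R/G,\qquad
N/zN\cong(\ol^dA)(d)\cong\ov{R}{G},
$$
and Lemma \ref{lem:cone} applies once more.
\end{proof}

When $t$ is even, the exponents $d_1,\dots,d_{n-1},2,d_n$ satisfy the parity
condition of Proposition \ref{prop:known} with one more variable, so that
proposition applies to $R/I$ and $R/G$ themselves. Both parities are
therefore covered.

\begin{example}
Let $I=(x_1^3,x_2^3,x_3^2,\ell^2)$, so that $t=5$, $s=1$ and
$(h_0,\dots,h_4)=(1,2,3,2,1)$. At $z=1$ the ring $B$ consists of the
functions on the grid $\{-2,0,2\}^2$, and $f=(x_1+x_2+2)(x_1+x_2)$ vanishes
on two diagonals, containing $h_1=2$ and $h_2=3$ points. At $z=0$ we find
$\ov{R}{I}$, with Hilbert function $(1,2,2)$ and hence also of dimension $5$.
The Betti tables of $\ov{R}{I}$ and $R/I$ are, respectively,
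$$
\begin{matrix}
   &0&1&2\\
0: &1&.&.\\
1: &.&1&.\\
2: &.&2&2
\end{matrix}
\qquad\qquad
\begin{matrix}
   &0&1&2&3\\
0: &1&.&.&.\\
1: &.&2&.&.\\
2: &.&2&3&.\\
3: &.&.&2&2
\end{matrix}
$$
The ideal $\overline{G}$ is a complete intersection of two quadrics, and so
$G$ is a complete intersection of three quadrics.
\end{example}

\begin{remark}
Theorem \ref{thm:main} holds over any field for which
$\ol^d\colon A_j\to A_{j+d}$ is injective for $j\le s$ and surjective for
$j\ge s$. The only other use of the characteristic was in the count of zeros
in Lemma \ref{lem:free}, where the inequality
$\dim_kC/(z-1)C\ge h_s+\dots+h_{s+d-1}$ is enough. This inequality holds over
every field: in the monomial basis, multiplication by $f$ on $B/(z-1)B$ is
given by an integer matrix, whose rank over $k$ is at most its rank over
$\mathbb{Q}$.
\end{remark}

\end{document}
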